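\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Lam}{\Lambda^{2}}
\newcommand{\Lamf}{\Lambda^{2}_{\mathrm{f}}}
\newcommand{\Lamm}{\Lambda^{2}_{\mathrm{m}}}
\newcommand{\Gl}{\mathrm{G}_{\mathrm{l}}}
\newcommand{\Gc}{\mathrm{G}^{\mathrm{c}}}
\newcommand{\Gcl}{\mathrm{G}^{\mathrm{c}}_{\mathrm{l}}}
\newcommand{\Gfl}{\mathrm{G}^{\mathrm{f}}_{\mathrm{l}}}
\newcommand{\Gml}{\mathrm{G}^{\mathrm{m}}_{\mathrm{l}}}
\newcommand{\pro}{\mathrm{PRO}}
\newcommand{\sep}{\mathrm{SEP}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\channel}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\!\langle#1|}
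\newcommand{\braket}[2]{\langle#1|#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title{A sharp comparison of the logarithmic definitions of the
geometric measure of entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The logarithmic geometric measure of entanglement (GM) can be extended
to mixed states through the maximal fidelity with separable states or
through a convex roof. Chen, Aulbach and Hajdu\v{s}ek [Phys.~Rev.~A
\textbf{89}, 042305 (2014)] showed that the two extensions differ, and
asked whether the convex roof is monotone under deterministic local
operations and classical communication (LOCC). We determine the exact
joint range of the two quantities. For any number of parties and any
dimensions, the convex roof exceeds the fidelity-based measure by less
than $\log_2(\E)/\E\approx0.531$ ebit, and by at most a factor
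$\E/(\E-1)$. Both constants are optimal, and the two regularizations
coincide. The same constants are the optimal bounds on the increase of
the convex roof under LOCC. It is monotone for two qubits and for no
other system. More generally, we prove that the convex roof of a
continuous function of bipartite pure states is weakly monotone in all
dimensions only if it is strongly monotone. Hence no convex roof of a
continuous function of the maximal overlap is a normalized entanglement
measure, and the R\'enyi entanglement of formation of any order above one
can increase under deterministic LOCC.
\end{abstract}

\section{Introduction}\label{sec:intro}

The geometric measure of entanglement (GM) quantifies the entanglement of
a pure state by its largest overlap with a product state
\cite{shimony95,bl01,wg03}. It is defined for any number of parties, and
it appears in local state discrimination, measurement-based quantum
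computation and the theory of tensor norms \cite{wg25}. Its logarithmic
form assigns $N$ ebits to $N$ Bell pairs, and is therefore the form used
in scaling laws and in comparisons with entropic measures.

For mixed states one can either maximize the fidelity with separable
states or take a convex roof. Streltsov \emph{et al.}~\cite{skb10} proved
that the two prescriptions agree for the linear GM. Chen, Aulbach and
Hajdu\v{s}ek \cite{cah14} found that for the logarithmic GM the convex
roof $\Gcl$ can be strictly larger than the fidelity-based quantity
$\Gfl$. Their upper bound on $\Gcl$ can exceed $\Gfl$ by the logarithm of
the total dimension, so it leaves the size of the discrepancy open. They
showed that $\Gfl$ is weakly monotone, and asked whether $\Gcl$ is too.
It was already known that $\Gcl$ is not strongly monotone \cite{weg04}.

Later work has mostly concerned the fidelity-based definitions. Zhu
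\emph{et al.}~\cite{zhc17} studied $\Gfl$ as a R\'enyi relative entropy
of entanglement and proved its additivity on maximally correlated states.
Shi and Chen \cite{sc20} identified the linear GM of bipartite states with
the maximal extension of Gour and Tomamichel \cite{gt20}. For convex roofs
in general, the criteria of Vidal \cite{vidal00} and Horodecki
\cite{horodecki05} characterize strong monotonicity. They do not say
whether a convex roof that violates them can still be weakly monotone.

Here we find all pairs of values that $\Gfl$ and $\Gcl$ can take. In
particular, every state satisfies
\begin{equation}\label{eq:headline}
  \Gfl(\rho)\le\Gcl(\rho)\le
  \min\Big\{\Gfl(\rho)+\frac{\log_2\E}{\E}\,,\;
  \frac{\E}{\E-1}\,\Gfl(\rho)\Big\}\,,
\end{equation}
and neither constant can be lowered. We answer the monotonicity question
in the negative, and determine both the largest violation and the Hilbert
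spaces in which a violation occurs. The failure is an instance of a
general fact that we prove: for continuous bipartite convex roofs, weak
and strong monotonicity are equivalent.

Section~\ref{sec:prelim} fixes the notation and states the earlier results
that we use. The joint range is derived in Section~\ref{sec:range}, and
monotonicity is the subject of Section~\ref{sec:mono}.
Section~\ref{sec:space} settles two further questions of \cite{cah14}, on
optimal decompositions and on the convexity of certain sets of states.
Section~\ref{sec:con} and Table~\ref{tab:summary} collect the results, and
two elementary lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}

We consider $n\ge2$ parties with a finite-dimensional Hilbert space
$\cH=\bigotimes_{j=1}^n\bC^{d_j}$. The symbols $\pro$ and $\sep$ denote
the pure product states and the fully separable states. Logarithms have
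base $2$. We put $\kappa:=\log(\E)/\E$ and often use the inequality
\begin{equation}\label{eq:elem}
  \log u\le\kappa u\qquad\text{for all }u>0\,,
\end{equation}
in which equality holds only at $u=\E$.

\subsection{Entanglement axioms and majorization}

A function $E$ of states is \emph{weakly monotone} if
$E(\channel(\rho))\le E(\rho)$ for every trace-preserving LOCC map
$\channel$. It is \emph{strongly monotone} if
$\sum_ip_iE(\sigma_i)\le E(\rho)$ whenever LOCC turns $\rho$ into
$\sigma_i$ with probability $p_i$. The first condition is the
single-outcome case of the second. Unless a Hilbert space is specified,
these conditions refer to all finite local dimensions, and the operations
may change the dimensions. We call $E$ \emph{normalized} if it takes the
value $N$ on $N$ Bell pairs.

For a probability vector $\lambda$, let $S_k(\lambda)$ be the sum of its
$k$ largest entries, with zeros appended if necessary. We write
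$\lambda\prec\mu$ if $S_k(\lambda)\le S_k(\mu)$ for all $k$. The
\emph{Schmidt vector} of a bipartite pure state is the spectrum of its
reduced state. By Nielsen's theorem \cite{nielsen99}, a state with Schmidt
vector $\lambda$ can be converted with certainty into one with Schmidt
vector $\mu$ iff $\lambda\prec\mu$.

\subsection{Convex roofs}

The convex roof of a continuous function $f$ of pure states is
\begin{equation*}
  \hat f(\rho):=\min_{\{p_i,\ket{\psi_i}\}}\sum_ip_if(\ket{\psi_i})\,,
\end{equation*}
where $\rho=\sum_ip_i\proj{\psi_i}$. The minimum is attained by a finite
decomposition, and $\hat f$ is convex and lower semicontinuous; see
\cite{uhlmann10} for a review. All our examples rest on the following
standard observation, in which $\conv H$ is the largest convex function
below $H$ on $[0,1]$.

\begin{lemma}\label{le:ranktwo}
Let $\ket{\psi_0},\ket{\psi_1}$ be orthonormal, and let
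\begin{equation*}
  \rho=(1-q)\proj{\psi_0}+q\proj{\psi_1}\,,\qquad
  \ket{\psi_{x,\theta}}=\sqrt{1-x}\,\ket{\psi_0}
  +\E^{\I\theta}\sqrt{x}\,\ket{\psi_1}\,.
\end{equation*}
\begin{enumerate}
\item If $\ell$ is affine and $f(\ket{\psi_{x,\theta}})\ge\ell(x)$ for all
$x,\theta$, then $\hat f(\rho)\ge\ell(q)$.
\item If $f(\ket{\psi_{x,\theta}})=H(x)$ for all $x,\theta$, then
$\hat f(\rho)=(\conv H)(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to phases, every decomposition of $\rho$ consists of vectors
$\ket{\psi_{x_i,\theta_i}}$, and
$\sum_ip_ix_i=\bra{\psi_1}\rho\ket{\psi_1}=q$. This gives item~1 and the
lower bound in item~2. Conversely, if $\sum_ip_ix_i=q$, then the vectors
$\ket{\psi_{x_i,0}}$ and $\ket{\psi_{x_i,\pi}}$, each with weight $p_i/2$,
decompose $\rho$.
\end{proof}

\subsection{Definitions of GM}

For pure states let
$\Lam(\ket{\psi}):=\max_{\ket{\varphi}\in\pro}|\braket{\varphi}{\psi}|^2$
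and $\Gl:=-\log\Lam$. A maximizer is called a closest product state (CPS).
For mixed states let
\begin{equation*}
  \Lamf(\rho):=\max_{\sigma\in\sep}
  \Big(\tr\sqrt{\sqrt{\rho}\,\sigma\sqrt{\rho}}\Big)^2\,,\qquad
  \Lamm(\rho):=\max_{\ket{\varphi}\in\pro}\bra{\varphi}\rho\ket{\varphi}\,.
\end{equation*}
In the notation of \cite{cah14}, the three extensions of $\Gl$ are
\begin{equation*}
  \Gfl:=-\log\Lamf\,,\qquad\Gcl:=\widehat{\Gl}\,,\qquad
  \Gml:=-\log\Lamm\,,
\end{equation*}
and $\Gc$ is the convex roof of $1-\Lam$. None of these quantities changes
when a local space is enlarged or a party in a pure state is added. We
use the following known facts.

\begin{proposition}[\cite{skb10,cah14}]\label{pr:known}\leavevmode
\begin{enumerate}
\item $\Lamf(\rho)$ is the maximum of $\sum_iq_i\Lam(\ket{\psi_i})$ over
all decompositions $\{q_i,\ket{\psi_i}\}$ of $\rho$.
\item $\Gfl(\rho)\le\Gcl(\rho)\le\Gml(\rho)$, and all three coincide iff
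$\rho$ is pure.
\item $\Gfl$ is convex and weakly monotone.
\item $\Gfl(\rho)=\Gcl(\rho)$ for all two-qubit states.
\end{enumerate}
\end{proposition}

Item~1 is from \cite{skb10}, and the others are from \cite{cah14}. The
bound $\Gcl\le\Gml$ is obtained there by showing that, for any vector
$\ket{\varphi}$, some decomposition of $\rho$ has
$|\braket{\varphi}{\psi_i}|^2=\bra{\varphi}\rho\ket{\varphi}$ for all $i$.

\section{Comparison between $\Gfl$ and $\Gcl$}\label{sec:range}

Applied to $\rho$ itself, the bound $\Gcl\le\Gml$ can be very weak. In
this section we apply it to suitable mixed components of $\rho$, and find
that it then gives the best possible bound in terms of $\Gfl$.

\subsection{Changing the weights of a decomposition}

We would like to give more weight to the weakly entangled members of a
decomposition. This can be done by diluting them with what is removed from
the other members, as in the maximal coupling of two probability
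distributions. The optimal decompositions of rank-two maximally correlated
states in \cite{cah14} can be seen as special cases of this construction.

\begin{lemma}\label{le:reweight}
Let $\rho=\sum_iq_i\proj{\psi_i}$ with $q_i>0$, and put
$z_i:=\Lam(\ket{\psi_i})$. For all $r_i\ge0$ with $\sum_iq_ir_i=1$,
\begin{equation}\label{eq:reweight}
  \Gcl(\rho)\le\sum_iq_ir_i\log\frac{\max\{1,r_i\}}{z_i}\,.
\end{equation}
\end{lemma}

\begin{proof}
If all $r_i$ equal $1$, this follows from the definition of $\Gcl$.
Otherwise
\begin{equation*}
  \delta:=\sum_{r_i<1}q_i(1-r_i)=\sum_{r_i>1}q_i(r_i-1)>0\,,
\end{equation*}
and $\tau:=\delta^{-1}\sum_{r_i<1}q_i(1-r_i)\proj{\psi_i}$ is a state.
Define
\begin{equation*}
  \rho_i:=\begin{cases}
    \proj{\psi_i}&\text{if }r_i\le1\,,\\
    r_i^{-1}\proj{\psi_i}+(1-r_i^{-1})\,\tau&\text{if }r_i>1\,.
  \end{cases}
\end{equation*}
Then
$\sum_iq_ir_i\rho_i=\sum_iq_i\min\{1,r_i\}\proj{\psi_i}+\delta\tau=\rho$.
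Evaluating $\rho_i$ on a CPS of $\ket{\psi_i}$ gives
$\Lamm(\rho_i)\ge z_i/\max\{1,r_i\}$. By the convexity of $\Gcl$ and
item~2 of Proposition~\ref{pr:known}, we have
$\Gcl(\rho)\le\sum_iq_ir_i\Gml(\rho_i)$, and \eqref{eq:reweight} follows.
\end{proof}

The additive bound in \eqref{eq:headline} is already visible. Take a
decomposition with $\sum_iq_iz_i=\Lamf(\rho)$, and put
$r_i=z_i/\Lamf(\rho)$. Then \eqref{eq:reweight} and \eqref{eq:elem} give
\begin{equation*}
  \Gcl(\rho)\le\Gfl(\rho)+\sum_{r_i<1}q_ir_i\log\frac1{r_i}
  \le\Gfl(\rho)+\kappa\,.
\end{equation*}
The last step is the familiar bound on the negative part of a
log-likelihood ratio, used for example in \cite{hjmr10}. A better choice
of the $r_i$ yields the exact range.

\subsection{The joint range of $\Gfl$ and $\Gcl$}

For $z\in(0,1]$ define
\begin{equation}\label{eq:Gamma}
  \Gamma(z):=\max_{0<t\le\min\{z,1/\E\}}\gamma(z,t)\,,\qquad
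  \gamma(z,t):=-\log t-\kappa\,\frac{z-t}{t(1-t)}\,.
\end{equation}
The maximum exists because $\gamma(z,t)\to-\infty$ as $t\to0$.
Lemma~\ref{le:Gamma} in Appendix~\ref{ap:Gamma} shows that $\Gamma$ is
non-increasing and that
\begin{equation}\label{eq:Gammabounds}
  \frac{(1-z)\log\E}{\E-z}\le\Gamma(z)+\log z\le
  \frac{(1-z)\log\E}{\E-1}\,,\qquad\Gamma(z)+\log z<\kappa\,.
\end{equation}

\begin{theorem}\label{th:range}
Let $z\in(0,1]$.
\begin{enumerate}
\item Every state with $\Lamf(\rho)=z$ satisfies
$-\log z\le\Gcl(\rho)\le\Gamma(z)$.
\item Every number in $[-\log z,\Gamma(z)]$ equals $\Gcl(\rho)$ for some
bipartite state $\rho$ of rank at most two with $\Lamf(\rho)=z$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} The lower bound is part of Proposition~\ref{pr:known}. For
the upper bound, take a finite decomposition with $\sum_iq_iz_i=z$, in the
notation of Lemma~\ref{le:reweight}. The function
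\begin{equation*}
  R(t):=\sum_{z_i\ge t}q_i\max\Big\{1,\frac{z_i}{\E t}\Big\}\,,
  \qquad t>0\,,
\end{equation*}
is non-increasing and left-continuous. It is at least $1$ at
$t=\min_iz_i$, and it vanishes for $t>1$. Hence there is a largest
$t\in(0,1]$ with $R(t)\ge1$. The right limit of $R$ at this point is
$R(t)-\sum_{z_i=t}q_i\le1$. We can therefore choose $\vartheta\in[0,1]$
such that the numbers
\begin{equation*}
  r_i:=\begin{cases}
    0&\text{if }z_i<t\,,\\
    \vartheta&\text{if }z_i=t\,,\\
    \max\{1,z_i/(\E t)\}&\text{if }z_i>t
  \end{cases}
\end{equation*}
satisfy $\sum_iq_ir_i=1$. With this choice \eqref{eq:reweight} becomes
\begin{equation}\label{eq:k}
  \Gcl(\rho)\le-\log t-\sum_iq_i\,k(z_i/t)\,,\qquad
  k(u):=\begin{cases}
    0&\text{if }u\le1\,,\\
    \log u&\text{if }1\le u\le\E\,,\\
    \kappa u&\text{if }u\ge\E\,.
  \end{cases}
\end{equation}
If $t\ge z$, then $k\ge0$ and \eqref{eq:Gammabounds} give
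$\Gcl(\rho)\le-\log z\le\Gamma(z)$.

Now let $t<z$. The ratio $k(u)/(u-1)$ is continuous for $u>1$, and it
decreases on both $(1,\E]$ and $[\E,\infty)$. Since $z_i\le1$, this gives
$k(z_i/t)\ge\frac{z_i-t}{1-t}\,k(1/t)$ for $z_i>t$. For $z_i\le t$ the
same inequality holds because its right-hand side is not positive.
Inserting it in \eqref{eq:k}, we obtain
\begin{equation}\label{eq:afterchord}
  \Gcl(\rho)\le-\log t-\frac{z-t}{1-t}\,k(1/t)\,.
\end{equation}
For $t\le1/\E$ the right-hand side is $\gamma(z,t)\le\Gamma(z)$. For
$1/\E<t<z$ it equals $(1-z)\frac{-\log t}{1-t}$, which is non-increasing
in $t$ by the concavity of the logarithm. It is then at most its value at
$t=1/\E$, namely $\gamma(z,1/\E)\le\Gamma(z)$.

\emph{Item 2.} For $z=1$ we have $\Gamma(1)=0$, and a product state will
do. Let $z<1$ and $t\in(0,z]$. Choose a unit vector
$\ket{\chi_t}=\sum_{j=1}^{\lceil1/t\rceil}\sqrt{\mu_j}\,\ket{jj}$ with
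$\max_j\mu_j=t$, and put
\begin{equation}\label{eq:extremal}
  \rho_{z,t}:=(1-q)\proj{\chi_t}+q\proj{00}\,,\qquad q:=\frac{z-t}{1-t}\,.
\end{equation}
We use Lemma~\ref{le:ranktwo} with $\ket{\psi_0}=\ket{\chi_t}$ and
$\ket{\psi_1}=\ket{00}$. The superpositions are in Schmidt form, so
\begin{equation*}
  \Lam(\ket{\psi_{x,\theta}})=\max\{x,(1-x)t\}\le x+(1-x)t\,,
\end{equation*}
with equality at $x=0$ and $x=1$. Item~1 of Proposition~\ref{pr:known}
therefore gives $\Lamf(\rho_{z,t})=q+(1-q)t=z$. Moreover,
$\Gcl(\rho_{z,t})=(\conv H_t)(q)$, where
\begin{equation*}
  H_t(x):=-\log\max\{x,(1-x)t\}\ge-\log t-\kappa x/t
\end{equation*}
by \eqref{eq:elem}. Hence $\Gcl(\rho_{z,t})\ge\gamma(z,t)$. Together with
item~1, this shows that $\Gcl(\rho_{z,t})=\Gamma(z)$ when $t$ is a
maximizer in \eqref{eq:Gamma}. At $t=z$ the state is pure, and
$\Gcl(\rho_{z,z})=-\log z$.

Finally, $\conv H_t$ is continuous on $[0,1]$, and
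$|H_t-H_{t'}|\le|\log(t/t')|$ implies the same bound for the convex
envelopes. So $\Gcl(\rho_{z,t})$ is continuous in $t$ and takes all
intermediate values.
\end{proof}

When $1/t$ is an integer, the states \eqref{eq:extremal} belong to the
maximally correlated family for which $\Gcl$ was computed in \cite{cah14}.
By Theorem~\ref{th:range}, higher rank and additional parties never
produce a larger gap than the states \eqref{eq:extremal} do.

\begin{corollary}\label{co:constants}
Every state satisfies $\Gcl(\rho)<\Gfl(\rho)+\kappa$ and
$\Gcl(\rho)\le\frac{\E}{\E-1}\Gfl(\rho)$. Neither constant can be replaced
by a smaller one.
\end{corollary}

\begin{proof}
The inequalities follow from Theorem~\ref{th:range}, the upper bounds in
\eqref{eq:Gammabounds}, and $(1-z)\log\E\le-\log z$. By the lower bound in
\eqref{eq:Gammabounds}, the difference $\Gamma(z)+\log z$ tends to
$\kappa$ as $z\to0$, and the ratio $\Gamma(z)/(-\log z)$ tends to
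$\E/(\E-1)$ as $z\to1$.
\end{proof}

The upper bounds do not use the tensor product structure. Item~1 of
Proposition~\ref{pr:known} holds for general convex hulls
\cite[Appendix A]{skb10}, and the argument for $\Gcl\le\Gml$ works for any
vector $\ket{\varphi}$. Thus \eqref{eq:headline} remains true when $\pro$
is replaced by any compact spanning set of unit vectors and $\sep$ by the
corresponding convex hull. Examples are the biseparable states, the
stabilizer states and an incoherent basis.

\subsection{Additivity and regularization}

Because $\kappa$ does not depend on the dimension, the two definitions
agree in the limit of many copies. In $\rho^{\otimes N}$ each party holds
its share of all $N$ copies.

\begin{corollary}\label{co:reg}
Let $\rho$ be any state, and put $\Delta:=\Gcl(\rho)-\Gfl(\rho)$.
\begin{enumerate}
\item $\lim_{N\to\infty}\frac1N\Gcl(\rho^{\otimes N})
=\lim_{N\to\infty}\frac1N\Gfl(\rho^{\otimes N})$.
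\item If $\rho=\sum_{jk}a_{jk}\ket{jj}\!\bra{kk}$ is maximally correlated,
both limits equal $\Gfl(\rho)$.
\item If $\Delta>0$, then $\Gcl(\rho^{\otimes N})<N\Gcl(\rho)$ for all
$N\ge\kappa/\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
Tensor products of optimal decompositions show that $\Gcl$ and $\Gfl$ are
subadditive, so the limits exist. They agree by
Corollary~\ref{co:constants}. Item~2 follows because $\Gfl$ is additive on
maximally correlated states \cite{zhc17}. For item~3, note that
$\Gcl(\rho^{\otimes N})<N\Gfl(\rho)+\kappa\le N\Gcl(\rho)$.
\end{proof}

\section{Weak monotonicity of convex roofs}\label{sec:mono}

We first determine by how much $\Gcl$ can increase under LOCC, and then in
which Hilbert spaces it does so. The last subsection treats arbitrary
bipartite convex roofs.

\subsection{The largest increase of $\Gcl$}

For two parties the next lemma is due to Shi and Chen \cite{sc20}, who
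derived it from the majorization criterion of \cite{jp99}. The following
direct construction covers any number of parties.

\begin{lemma}\label{le:prepare}
Every state $\rho$ can be prepared by a trace-preserving LOCC map from a
pure state $\ket{\Psi}$ with $\Lam(\ket{\Psi})=\Lamf(\rho)$.
\end{lemma}

\begin{proof}
Take a decomposition with $\sum_iq_iz_i=z:=\Lamf(\rho)$, where
$z_i=\Lam(\ket{\psi_i})$. By rotating a CPS of $\ket{\psi_i}$, choose a
product of local unitaries $U_i$ with
$\bra{0\cdots0}U_i\ket{\psi_i}=\sqrt{z_i}$. Put
\begin{equation*}
  \ket{\Psi}:=\sum_i\sqrt{q_i}\,\ket{i}\otimes U_i\ket{\psi_i}\,,
\end{equation*}
where the new register belongs to the first party. Measuring this
register, applying $U_i^\dagger$ and discarding the outcome yields $\rho$.
Hence $\Lam(\ket{\Psi})\le z$, by the weak monotonicity of $\Gfl$. The
product state
$\big(\sum_i\sqrt{q_iz_i/z}\,\ket{i}\big)\otimes\ket{0\cdots0}$ has
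overlap $\sqrt z$ with $\ket{\Psi}$, so equality holds.
\end{proof}

It follows that every weakly monotone extension of $\Gl$ is at most
$\Gfl$, so that $\Gfl$ is the maximal extension in the sense of
\cite{gt20}. In particular, the result of \cite{sc20} and the examples of
\cite{cah14} together already imply that $\Gcl$ is not weakly monotone,
although we have not seen this noted. Theorem~\ref{th:range} gives the
exact size of the violation.

\begin{theorem}\label{th:increase}
Let $\Gcl(\rho)=g$, and let $\channel$ be a trace-preserving LOCC map.
Then
\begin{equation}\label{eq:increase}
  \Gcl(\channel(\rho))\le\Gamma(2^{-g})\,.
\end{equation}
For every $g\ge0$, equality holds for some bipartite pure state $\rho$ and
some $\channel$. The supremum of $\Gcl(\channel(\rho))-\Gcl(\rho)$ is
$\kappa$, and that of $\Gcl(\channel(\rho))/\Gcl(\rho)$ over entangled
$\rho$ is $\E/(\E-1)$.
\end{theorem}

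\begin{proof}
Proposition~\ref{pr:known} gives
$\Lamf(\channel(\rho))\ge\Lamf(\rho)\ge2^{-g}$. Since $\Gamma$ is
non-increasing, Theorem~\ref{th:range} yields \eqref{eq:increase}. For
equality, apply Lemma~\ref{le:prepare} to a bipartite state with
$\Lamf=2^{-g}$ and $\Gcl=\Gamma(2^{-g})$. The two suprema follow as in
Corollary~\ref{co:constants}.
\end{proof}

\subsection{Dependence on the Hilbert space}

Lemma~\ref{le:prepare} enlarges a local space, so it does not decide
monotonicity on a fixed $\cH$. The smallest example of
$\Gcl(\rho)\ne\Gfl(\rho)$ in \cite{cah14} has two qutrits, which also
leaves open the qubit--qudit and multiqubit systems.

\begin{theorem}\label{th:dimension}
Let $\cH=\bigotimes_{j=1}^n\bC^{d_j}$ with $n\ge2$ and all $d_j\ge2$. Each
of the following statements implies the other three.
\begin{enumerate}
\item $\cH=\bC^2\otimes\bC^2$.
\item $\Gcl$ and $\Gfl$ coincide on all states of $\cH$.
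\item $\Gcl$ and $\Gfl$ order the states of $\cH$ in the same way.
\item $\Gcl$ does not increase under trace-preserving LOCC maps from $\cH$
to $\cH$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications $1\Rightarrow2\Rightarrow3\Rightarrow4$ follow from
Proposition~\ref{pr:known}. Every $\cH$ other than two qubits contains a
qubit--qutrit system or a three-qubit system, with any further parties
kept in the state $\ket0$. For $4\Rightarrow1$ it suffices to give a
violation in these two cases.

Let $\ket{b_0},\ket{b_1},\ket{b_2}$ stand for $\ket0,\ket1,\ket2$ of the
qutrit in the first case, and for $\ket{00},\ket{01},\ket{11}$ of the last
two qubits in the second. Put
\begin{equation}\label{eq:small}
  \ket{\psi_0}=\sqrt{\tfrac23}\,\ket1\ket{b_1}
  +\sqrt{\tfrac13}\,\ket0\ket{b_2}\,,\quad
  \ket{\psi_1}=\ket0\ket{b_0}\,,\quad
  \rho_*=\tfrac12\big(\proj{\psi_0}+\proj{\psi_1}\big)\,.
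\end{equation}
The first qubit of $\ket{\psi_{x,\theta}}$ has a reduced state with
eigenvalues $\frac23(1-x)$ and $1-\frac23(1-x)$, and
$\Lam(\ket{\psi_{x,\theta}})$ is at most the larger of them. We have
\begin{equation*}
  \tfrac23(1-x)\le\tfrac23\le\big(\tfrac23\big)^{1-x}\,,\qquad
  1-\tfrac23(1-x)\le\E^{-2(1-x)/3}\le\big(\tfrac23\big)^{1-x}\,.
\end{equation*}
So $\Gl(\ket{\psi_{x,\theta}})\ge(1-x)\log\frac32$, with equality at $x=0$
and $x=1$. Lemma~\ref{le:ranktwo} gives
$\Gcl(\rho_*)=\frac12\log\frac32$.

Now let the first two parties share
$\ket{\Psi}=\sqrt{5/6}\,\ket{00}+\sqrt{1/6}\,\ket{11}$. The first party
performs the measurement with Kraus operators $K_1=\sqrt{3/5}\,\proj0$ and
$K_0=\sqrt{1-K_1^2}$. The results are $\ket{00}$ and
$\sqrt{2/3}\,\ket{00}+\sqrt{1/3}\,\ket{11}$, each with probability
$\frac12$. Local unitaries turn them into $\ket{\psi_1}$ and
$\ket{\psi_0}$, and discarding the outcome leaves $\rho_*$. Since
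$(6/5)^2<3/2$,
\begin{equation}\label{eq:violation}
  \Gfl(\rho_*)\le\Gl(\ket{\Psi})=\log\tfrac65
  <\tfrac12\log\tfrac32=\Gcl(\rho_*)\,.
\end{equation}
Thus $\Gcl$ has increased.
\end{proof}

\subsection{Equivalence of weak and strong monotonicity}

One might hope to obtain a weakly monotone convex roof from some other
function that is not strongly monotone. For two parties this is
impossible. Conditions 2 and 3 below are equivalent by Vidal's theorem
\cite{vidal00}; the new implication is $1\Rightarrow2$.

The obvious approach is to store the measurement outcome in local flags.
The difficulty is that the convex roof of a flagged mixture may be smaller
than the average over its branches, because superpositions of the branches
are allowed. Indeed, for convex functions that are invariant under local
unitaries, equality on all flagged mixtures is equivalent to strong
monotonicity \cite{horodecki05}. We avoid the difficulty by taking two
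nearly equal branches, whose superpositions can be controlled by
majorization. This suffices because concavity is a local property.

\begin{theorem}\label{th:weakstrong}
Let $f$ be a real function of bipartite pure states of all finite
dimensions, continuous in each dimension. Each of the following statements
implies the other two.
\begin{enumerate}
\item $\hat f$ is weakly monotone.
\item $f$ is a symmetric concave function of the Schmidt vector that is
unchanged when zeros are appended.
\item $\hat f$ is strongly monotone.
\end{enumerate}
\end{theorem}

\begin{proof}
A symmetric concave function of the spectrum is a unitarily invariant
concave function of the reduced state, and Vidal \cite{vidal00} showed
that the convex roof of such a function is strongly monotone. This is
$2\Rightarrow3$, and $3\Rightarrow1$ is trivial.

Assume statement~1. By Nielsen's theorem, $f$ depends only on the non-zero
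entries of the Schmidt vector, and $\lambda\prec\mu$ implies
$f(\lambda)\ge f(\mu)$. Let $\mathcal P_d$ be the convex set of
probability vectors with $d$ positive entries in non-increasing order. It
is enough to prove that $f$ is concave on each $\mathcal P_d$. Continuity
then gives concavity on the closure. The general case follows from
$(1-x)\lambda+x\mu\prec(1-x)\lambda^\downarrow+x\mu^\downarrow$, where the
arrow denotes the non-increasing rearrangement.

Suppose that $f$ is not concave on $\mathcal P_d$. Then there is an
affinely parametrized segment $\omega_s\in\mathcal P_d$, $s\in[0,1]$, such
that $h(s):=f(\omega_s)$ lies somewhere below its chord
$\ell(s):=(1-s)h(0)+sh(1)$. For small $\eta>0$, the function
$h(s)-\ell(s)+\eta s(1-s)$ has a negative minimum. It vanishes at both
ends, so the minimum is attained at some $s_0\in(0,1)$. Rearranging, we
find a real number $a$ such that
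\begin{equation}\label{eq:parabola}
  h(s)\ge h(s_0)+a(s-s_0)+\eta(s-s_0)^2\qquad\text{for all }s\in[0,1]\,.
\end{equation}
After reversing the segment if necessary, we may assume that $a\ge0$.

Let $m>0$ be the smallest entry that occurs on the segment. Put
$\lambda:=\omega_{s_0-\delta}$ and $\mu:=\omega_{s_0+\delta}$, with
$\delta>0$ so small that both are defined and $\|\lambda-\mu\|_1\le m$. If
$a>0$, we also require $4\eta\delta\le a$. Write
$\nu_y:=(1-y)\lambda+y\mu$, so that $\nu_{1/2}=\omega_{s_0}$.

Start from the state $\sum_{j=1}^d\sqrt{(\lambda_j+\mu_j)/2}\,\ket{jj}$.
The first party performs the measurement whose two Kraus operators are
diagonal, with entries $\sqrt{\lambda_j/(\lambda_j+\mu_j)}$ and
$\sqrt{\mu_j/(\lambda_j+\mu_j)}$. After the second outcome, both parties
map $\ket j$ to $\ket{j+d}$. This prepares the equal mixture $\rho$ of
\begin{equation*}
  \ket{\psi_0}=\sum_j\sqrt{\lambda_j}\,\ket{j,j}\qquad\text{and}\qquad
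  \ket{\psi_1}=\sum_j\sqrt{\mu_j}\,\ket{j+d,j+d}\,.
\end{equation*}
Weak monotonicity gives
\begin{equation}\label{eq:weak}
  \hat f(\rho)\le h(s_0)\,.
\end{equation}

The superposition $\ket{\psi_{x,\theta}}$ has the concatenated Schmidt
vector $(1-x)\lambda\oplus x\mu$. Let $H(x)$ be the value of $f$ on it. By
Lemma~\ref{le:major} in Appendix~\ref{ap:major}, this vector is majorized
by $\nu_y$ whenever $|y-x|\le\min\{x,1-x\}$. For such $y$,
\eqref{eq:parabola} gives
\begin{equation*}
  H(x)\ge f(\nu_y)\ge p(y):=h(s_0)+a\delta(2y-1)+\eta\delta^2(2y-1)^2\,.
\end{equation*}
We claim that $H$ lies above the affine function
$c(x):=h(s_0)+a\delta(2x-1)+\eta\delta^2$.
\begin{itemize}
\item If $x\ge\frac12$, take $y=1$. Then $p(1)=c(1)\ge c(x)$.
\item If $x\le\frac12$ and $a=0$, take $y=0$. Then $p(0)=c(x)$.
\item If $x\le\frac12$ and $a>0$, take $y=2x$. Then
$p(2x)-c(x)=2\delta x(a-4\eta\delta)+16\eta\delta^2x^2\ge0$.
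\end{itemize}
Lemma~\ref{le:ranktwo} now yields
$\hat f(\rho)\ge c(\frac12)=h(s_0)+\eta\delta^2$, which contradicts
\eqref{eq:weak}.
\end{proof}

\begin{corollary}\label{co:nogo}\leavevmode
\begin{enumerate}
\item Let $g:(0,1]\to\mathbb R$ be continuous, and fix $n\ge2$. The convex
roof of $g(\Lam)$ is weakly monotone on $n$-partite states iff $g$ is
non-increasing and concave.
\item No such convex roof is both weakly monotone and normalized.
\item For $1<\alpha\le\infty$, the convex roof of the R\'enyi entanglement
entropy $\frac{1}{1-\alpha}\log\sum_j\lambda_j^\alpha$ is not weakly
monotone.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\omega_s$ be the segment from the uniform vector of length $d$ to
$(1,0,\ldots,0)$. It increases in the majorization order, and its largest
entry runs affinely through $[1/d,1]$.
\begin{enumerate}
\item If the convex roof is weakly monotone, keep all but two parties in
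fixed pure states and apply Nielsen's theorem and
Theorem~\ref{th:weakstrong} along $\omega_s$. This shows that $g$ is
non-increasing and concave on $[1/d,1]$ for every $d$. Conversely, $\Lam$
does not decrease on average under LOCC between pure states \cite{wg03}.
For non-increasing concave $g$, Jensen's inequality then shows that
$g(\Lam)$ does not increase on average. This property passes to the convex
roof \cite{vidal00,pv07}.
\item Normalization requires $g(2^{-N})=N$ for all $N$, whereas a concave
function on $(0,1]$ is bounded above.
\item Since the largest entry of $\omega_{1/2}$ exceeds $\frac12$, its
R\'enyi entropy is at most $\alpha/(\alpha-1)$, read as $1$ for
$\alpha=\infty$. Concavity would require at least $\frac12\log d$, and so
fails for large $d$.\qedhere
\end{enumerate}
\end{proof}

\section{Optimal decompositions and subsets of state space}
\label{sec:space}

When $\Gcl(\rho)=\Gfl(\rho)$, every decomposition that is optimal for
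$\Gcl$ is optimal for $\Gc$ \cite{cah14}. It was asked there whether the
converse can fail for such states. It does so already for a qubit and a
qutrit.

\begin{proposition}\label{pr:decomp}
Let $\rho$ be the equal mixture of
$\ket{\psi_0}=(\ket{11}+\ket{02})/\sqrt2$ and $\ket{\psi_1}=\ket{00}$.
Then $\Gcl(\rho)=\Gfl(\rho)=\log\frac43$. Every decomposition of $\rho$ is
optimal for $\Gc$, but the defining one is not optimal for $\Gcl$.
\end{proposition}

\begin{proof}
Here $\Lam(\ket{\psi_{x,\theta}})=(1+x)/2$ is affine in $x$, so its
average is $\frac34$ in every decomposition. The function
$-\log\frac{1+x}{2}$ is convex, and Lemma~\ref{le:ranktwo} gives
$\Gcl(\rho)=\log\frac43$. In the defining decomposition the average of
$\Gl$ is $\frac12>\log\frac43$.
\end{proof}

In \cite{cah14} the states of rank at least two are divided into the set
$C$ of separable states and three sets of entangled states,
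\begin{equation*}
  D_1:\ \Gfl<\Gcl<\Gml\,,\qquad
  D_2:\ \Gfl=\Gcl<\Gml\,,\qquad
  D_3:\ \Gfl<\Gcl=\Gml\,.
\end{equation*}
Convexity was decided there for all unions of these sets except
$C\cup D_1\cup D_2$ and $C\cup D_2\cup D_3$, of which at least one was
shown to be non-convex in general.

\begin{theorem}\label{th:convex}
Let $\cH$ be as in Theorem~\ref{th:dimension}.
\begin{enumerate}
\item $C\cup D_1\cup D_2$ is convex.
\item $C\cup D_2\cup D_3$ is convex iff $\cH=\bC^2\otimes\bC^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} By Proposition~\ref{pr:known}, this set consists of all
states with $\Gcl<\Gml$. Let $\rho$ lie outside it, so that
$\Gcl(\rho)=-\log w$ with
$w=\Lamm(\rho)=\bra{\varphi}\rho\ket{\varphi}$ for some
$\ket{\varphi}\in\pro$. Let $V$ be the range of $\rho$, and write
$x_\sigma:=\bra{\varphi}\sigma\ket{\varphi}$. Any convex decomposition of
$\rho$ contains a state $\sigma$ supported on $V$ with $x_\sigma\ge w$. It
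therefore suffices to prove $\Gcl(\sigma)=\Gml(\sigma)$ for all such
$\sigma$. This is clear if $\dim V=1$, so let $\dim V\ge2$.

Denote by $T_v(x):=-\log v+(1-x/v)\log\E$ the tangent to $-\log x$ at $v$.
For any $\sigma$ supported on $V$ and small $\varepsilon>0$, the operator
$(\rho-\varepsilon\sigma)/(1-\varepsilon)$ is a state. Convexity and
$\Gcl\le\Gml$ give
\begin{equation*}
  -\log w\le\varepsilon\,\Gcl(\sigma)
  -(1-\varepsilon)\log\frac{w-\varepsilon x_\sigma}{1-\varepsilon}\,.
\end{equation*}
The two sides agree at $\varepsilon=0$. Differentiating there, we obtain
\begin{equation}\label{eq:tangent}
  \Gcl(\sigma)\ge T_w(x_\sigma)\,.
\end{equation}

Next we show that every unit vector $\ket{\psi}\in V$, with
$x:=|\braket{\varphi}{\psi}|^2$, satisfies
\begin{equation}\label{eq:tangentv}
  \Gl(\ket{\psi})\ge T_v(x)\qquad\text{for all }v\ge w\,.
\end{equation}
For $x\le w$ this follows from \eqref{eq:tangent}, because $T_v(x)$ is
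non-increasing in $v$ for $v\ge x$. For $x>w$, choose a unit vector
$\ket{\psi'}\in V$ orthogonal to $\ket{\varphi}$, and let
$\sigma'=\frac wx\proj{\psi}+(1-\frac wx)\proj{\psi'}$. Then
$x_{\sigma'}=w$, and \eqref{eq:tangent} gives
$\Gml(\sigma')\ge\Gcl(\sigma')\ge-\log w$. Hence
$\frac wx\Lam(\ket{\psi})\le\Lamm(\sigma')\le w$, and so
$\Gl(\ket{\psi})\ge-\log x\ge T_v(x)$.

Finally, let $\sigma$ be supported on $V$ with $v:=x_\sigma\ge w$.
Averaging \eqref{eq:tangentv} over an optimal decomposition of $\sigma$
gives $\Gcl(\sigma)\ge T_v(v)=-\log x_\sigma\ge\Gml(\sigma)$, as required.

\emph{Item 2.} For two qubits $D_1$ is empty, so the set consists of all
states of rank at least two and is convex. For any other $\cH$, take the
vectors in \eqref{eq:small} and the product state
$\ket{\varphi}=\ket1\ket{b_1}$. Put
$\sigma_j=(1-\varepsilon)\proj{\psi_j}+\varepsilon\proj{\varphi}$ for
$j=0,1$ and $0<\varepsilon<1$. Then $\sigma_1\in C$, and
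$\sigma_0\in C\cup D_2$ because it is supported on a two-qubit subsystem.
Their average is
$\rho_\varepsilon=(1-\varepsilon)\rho_*+\varepsilon\proj{\varphi}$.
Convexity and \eqref{eq:violation} give
$\Gfl(\rho_\varepsilon)\le\log\frac65$. Convexity and lower semicontinuity
give $\Gcl(\rho_\varepsilon)\to\frac12\log\frac32$ as $\varepsilon\to0$.
Moreover, $\Gml(\rho_\varepsilon)\to\Gml(\rho_*)\ge1$, because the largest
eigenvalue of $\rho_*$ is $\frac12$. Hence $\rho_\varepsilon\in D_1$ for
small $\varepsilon$.
\end{proof}

\section{Conclusion}\label{sec:con}

The fidelity-based and convex roof-based logarithmic GM never differ by as
much as $\kappa\approx0.531$ ebit, and Theorem~\ref{th:range} gives their
exact joint range. Either can therefore be used for scaling laws and
asymptotic rates. For single copies the distinction matters: $\Gfl$ is the
largest weakly monotone extension of $\Gl$, while $\Gcl$ can increase
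under LOCC in every system larger than two qubits. This supports the
recommendation of $\Gfl$ in \cite{cah14}. By Corollary~\ref{co:nogo},
replacing the logarithm in the convex roof by another continuous function
cannot produce a normalized entanglement measure either.

\begin{table}[htbp]
\centering
\caption{\label{tab:summary}Properties of $\Gcl$ and of the associated
sets of states.}
\medskip
\small
\begin{tabular}{l|l|l}
\hline\hline
Question & Ref.~\cite{cah14} & This work\\
\hline
Upper bound on $\Gcl$ & $\Gml$ & $\Gamma(\Lamf)$, attained\\
$\sup\,(\Gcl-\Gfl)$ & positive & $\log(\E)/\E$\\
$\sup\,\Gcl/\Gfl$ & larger than $1$ & $\E/(\E-1)$\\
Regularizations of $\Gcl$ and $\Gfl$ & not studied & equal\\
$\Gcl$ weakly monotone & two qubits; otherwise open & only for two qubits\\
$C\cup D_1\cup D_2$ convex & open & always\\
$C\cup D_2\cup D_3$ convex & open & only for two qubits\\
\hline\hline
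\end{tabular}
\end{table}

Two questions remain. The states that approach the gap $\kappa$ have
growing dimension, and we have not determined the largest gap on a fixed
Hilbert space. Also, the proof of Theorem~\ref{th:weakstrong} relies on
Nielsen's theorem. For three or more parties we know the equivalence of
weak and strong monotonicity for convex roofs of continuous functions of
$\Lam$, but not for general convex roofs.

\appendix

\section{Properties of the function $\Gamma$}\label{ap:Gamma}

\begin{lemma}\label{le:Gamma}
The function $\Gamma$ satisfies \eqref{eq:Gammabounds} and is
non-increasing on $(0,1]$.
\end{lemma}

\begin{proof}
From $\frac{z-t}{t(1-t)}=\frac zt-\frac{1-z}{1-t}$ we get
\begin{equation*}
  \gamma(z,t)+\log z=\Big[\log\frac zt-\kappa\,\frac zt\Big]
  +\kappa\,\frac{1-z}{1-t}\,.
\end{equation*}
By \eqref{eq:elem} the bracket is never positive, and it vanishes at the
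admissible point $t=z/\E$. This point gives the lower bound in
\eqref{eq:Gammabounds}. Since $t\le1/\E$, the last term is at most
$(1-z)\log(\E)/(\E-1)$, which is the first upper bound. The last term is
smaller than $\kappa$ for $t<z$, and the whole expression vanishes for
$t=z$. This gives the second upper bound.

Now let $z<z'$, and let $t$ be a maximizer for $\Gamma(z')$. If $t\le z$,
then $\gamma(z',t)\le\gamma(z,t)\le\Gamma(z)$. If $t>z$, then
$\gamma(z',t)\le-\log t<-\log z\le\Gamma(z)$.
\end{proof}

\section{Majorization for nearby Schmidt vectors}\label{ap:major}

\begin{lemma}\label{le:major}
Let $\lambda,\mu$ be probability vectors of length $d$ in non-increasing
order, with all entries at least $m>0$ and with $\|\lambda-\mu\|_1\le m$.
Put $\nu_y=(1-y)\lambda+y\mu$. If $x\in[0,1]$ and
$|y-x|\le\min\{x,1-x\}$, then $(1-x)\lambda\oplus x\mu\prec\nu_y$.
\end{lemma}

\begin{proof}
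The hypothesis implies $y\in[0,1]$. Since $\lambda$ and $\mu$ are ordered
alike, $S_k(\nu_y)=(1-y)S_k(\lambda)+yS_k(\mu)$. This equals $1$ for
$k\ge d$, so let $1\le k<d$. The $k$ largest entries of the concatenation
consist of $i$ entries of the first block and $j$ entries of the second,
with $i+j=k$. We have $S_i(\lambda)\le S_k(\lambda)-jm$ and
$S_j(\mu)\le S_k(\mu)-im$. Therefore
\begin{align*}
  S_k\big((1-x)\lambda\oplus x\mu\big)
  &\le S_k(\nu_x)-m\big[(1-x)j+xi\big]\\
  &\le S_k(\nu_x)-m\min\{x,1-x\}\\
  &\le S_k(\nu_x)-|y-x|\,\|\lambda-\mu\|_1\le S_k(\nu_y)\,.\qedhere
\end{align*}
\end{proof}

\end{document}
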